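\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Prym}{\mathsf{Prym}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Nm}{\mathsf{Nm}}
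\newcommand{\ord}{\mathsf{ord}}
\newcommand{\dv}{\mathsf{div}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[Semi-Abelian Spectral Data from Cocycles]{Semi-Abelian Spectral Data without Hecke Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Horn's theorem that an $\SL(2,\C)$-Hitchin fibre with irreducible and reduced spectral curve is stratified by $(\C^*)^r\times\C^s$-bundles over the Prym variety of the normalised spectral curve. All Higgs bundles in a stratum are glued from one local model, and multiplying the gluing functions makes the stratum a complex Lie group. The projection to the Prym variety is a homomorphism, hence a principal bundle, and the exponential function computes its kernel. As a complement we determine the closures of the strata and the irreducible components of the fibre.
\end{abstract}

\maketitle

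\section{Introduction}
Much of what is known about moduli spaces of Higgs bundles comes from the integrable system discovered by Hitchin \cite{Hi87a,Hi87b}. Its general fibre is an abelian variety of line bundles on a spectral curve. When the spectral curve acquires singularities, so does the fibre. These singular fibres are central to Ng\^o's proof of the fundamental lemma \cite{Ng10}, and they govern the asymptotics of Hitchin's equations over the discriminant \cite{HMNW,HHL}. In rank two, Horn \cite{Ho22} showed that they decompose into bundles over an abelian variety. The purpose of this paper is to prove his theorem by a short and elementary argument.

\medskip
Throughout, $X$ is a compact Riemann surface of genus $g\geq 2$ with canonical bundle $K$. We write $\M$ for the moduli space of polystable $\SL(2,\C)$-Higgs bundles and
\[ \Hit:\M\to H^0(X,K^2),\qquad (E,\Phi)\mapsto\det(\Phi) \]
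for the Hitchin map. The spectral curve $\Sigma=\{\lambda^2+q=0\}$ of a quadratic differential $q$ is irreducible and reduced exactly when $q$ is not a square. Its normalisation $\tS$ is then a connected double cover of $X$, branched over the $n_\odd$ zeros of odd order. We denote by $\Prym(\tS)$ the full kernel of its norm map. Let $\dv(\Phi)$ be the largest divisor on which $\Phi$ vanishes, and put
\[ \cS_D=\{(E,\Phi)\in\Hit^{-1}(q)\mid\dv(\Phi)=D\}. \]

\begin{theo}[Thm.~\ref{theo:main}]\label{theo:intro}
Suppose that $q\in H^0(X,K^2)$ is not a square. Then
\[ \Hit^{-1}(q)=\bigsqcup_{0\leq 2D\leq\dv(q)}\cS_D \]
is a stratification by finitely many locally closed analytic subsets. Each $\cS_D$ is smooth of dimension $3g-3-\deg(D)$ and is a holomorphic principal $(\C^*)^r\times\C^s$-bundle over $\Prym(\tS)$. Here $r$ is the number of zeros $x$ of $q$ of even order with $2D_x<\ord_x(q)$, and
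\[ r+s=2g-2-\tfrac12n_\odd-\deg(D). \]
\end{theo}

This contains \cite[Theorem 1.1]{Ho22}, where $n_\odd>0$, and its general form \cite[Theorem 6.2]{Ho22}. Remark~\ref{rema:compare} compares the formulations.

The proof in \cite[Sections 3--6]{Ho22} pulls Higgs bundles back to $\tS$, develops an equivariant descent, and rebuilds them from their eigenline bundles by higher order Hecke transformations. The fibres of a stratum are parametrised by coordinates at odd zeros and by hypercohomology at even zeros. Local triviality comes from the transformation law of these coordinates, and non-emptiness from a separate study of $\SL(2,\R)$-Higgs bundles. The shortest account we know is by He, Horn and Li \cite[Theorem 2.4]{HHL}, who dualise the construction. It still parametrises Hecke modifications case by case, and it refers to \cite{Ho22} for details.

We do not parametrise any modifications. A Higgs bundle in $\cS_D$ is given by a cocycle of functions $a+b\lambda$, and the same cocycle defines a line bundle on $\tS$. Cocycles can be multiplied, also when they depend on parameters. So $\cS_D$, with the complex structure it inherits from $\M$, is a Lie group, and the map to the Prym variety is a homomorphism. Smoothness and local triviality are then automatic, and one exact sequence gives both the non-emptiness and the fibre.

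The ingredients are classical. Dividing the Higgs field by its vanishing divisor is a device used by Hitchin \cite{Hi19} and Horn. Our description by cocycles is the locally free case of the correspondence of Beauville, Narasimhan and Ramanan \cite{BNR89} for the twist $K(-D)$. It is also the simplest instance of the action of regular centralisers in \cite{DG02} and \cite[Section 4]{Ng10}. The exact sequence is that of a generalised Jacobian \cite{Ro54}. Closest to our argument are Gothen and Oliveira \cite[Propositions 4.1 and 4.5]{GO13}, who work this sequence out for $\Sigma$ and thereby describe the open stratum. They go on to treat the rest of the fibre by torsion-free sheaves and parabolic modules, as does \cite{HMNW}. Our point is that the elementary part of this theory, carried out with parameters, already proves the whole theorem. We need neither torsion-free sheaves nor the Picard scheme of a singular curve. From the literature we use only the two standard facts (M) and (N) below.

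One explicit deformation then shows how the strata are ordered. The closure relation is stated in \cite[Theorem 2.3]{HHL}.

\begin{coro}[Prop.~\ref{prop:closure}, Cor.~\ref{coro:components}]
The closure of $\cS_D$ is the union of the $\cS_{D'}$ with $D'\geq D$. The fibre $\Hit^{-1}(q)$ is irreducible if $n_\odd>0$ and has two irreducible components if $n_\odd=0$.
\end{coro}

We do not discuss the further results of \cite{Ho22} on compactified Hecke parameters, global fibrations and real points.

\medskip
\noindent\textbf{Structure}\quad Section~\ref{sec:prel} fixes the notation. In Section~\ref{sec:cocycles} we describe the strata by cocycles and compare these with line bundles on $\tS$. Theorem~\ref{theo:intro} is deduced in Section~\ref{sec:strata}. Section~\ref{sec:closure}, which is not needed for the theorem, treats the closures.

\section{Preliminaries}\label{sec:prel}
Fix $q\in H^0(X,K^2)$ which is not a square. Let $\tp:\tS\to X$ be the normalised spectral cover and $\sigma$ its involution. The section $\lambda\in H^0(\tS,\tp^*K)$ satisfies $\lambda^2=-\tp^*q$ and $\sigma^*\lambda=-\lambda$.

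A trace-free Higgs field of rank two with determinant $q$ preserves no line subbundle, since its eigenvalue there would be a square root of $-q$. Thus all Higgs bundles below are stable. All complex spaces, in particular the $\cS_D$, carry their reduced structure. We use the following facts.

\begin{itemize}
\item[(M)] A holomorphic family of stable $\SL(2,\C)$-Higgs bundles over a complex space $T$ induces a holomorphic map $T\to\M$, and every stable point of $\M$ has a neighbourhood carrying a universal family (\cite{Ni91}, \cite[Sections 4, 5]{Si94}). Likewise, a holomorphic family of line bundles on $\tS$ induces a holomorphic map to $\Pic(\tS)$.
\item[(N)] The norm map $\Nm:\Pic(\tS)\to\Pic(X)$ acts on transition functions by $u\mapsto u\,\sigma^*u$. It acts on divisors by pushforward, so it is surjective. Its kernel $\Prym(\tS)$ is a compact complex Lie group of dimension $g(\tS)-g=g-1+\frac12n_\odd$. It is connected if $n_\odd>0$ and has two components otherwise \cite{Mu71,Mu74}.
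\end{itemize}

Following \cite{Ho22}, we call $D$ a \emph{Higgs divisor} if $0\leq 2D\leq\dv(q)$. There are finitely many, and $\det(\Phi)=q$ forces $\dv(\Phi)$ to be one of them.

Write $\cO=\cO_X$ and $\A=\tp_*\cO_{\tS}$. Let $z$ be a coordinate centred at $x\in X$. If $x$ is a branch point, let $\theta=\sqrt z$. Otherwise let $\theta$ be the function equal to $1$ on one sheet and to $-1$ on the other. In both cases the decomposition into $\sigma$-even and $\sigma$-odd germs is
\[ \A_x=\cO_x\oplus\cO_x\theta. \]
Since $\lambda$ is odd with square $-q$, we have $\lambda=h\theta\,dz$, where $h\in\cO_x$ vanishes to order $\lfloor\frac12\ord_x(q)\rfloor$.

\section{Higgs Bundles as Cocycles}\label{sec:cocycles}
\subsection{The local model}
Fix a Higgs divisor $D$ and put
\[ n_x=\lfloor\tfrac12\ord_x(q)\rfloor-D_x\geq0. \]

\begin{defi}
Let $\A_D=\cO\oplus K^{-1}(D)\lambda$ be the sheaf of functions $a+b\lambda$, where $a$ and $b$ are local sections of $\cO$ and $K^{-1}(D)$.
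\end{defi}

This is a sheaf of subrings of $\A$, because the local form of $\lambda$ gives
\begin{equation}\label{equ:stalk}
\A_{D,x}=\cO_x\oplus\cO_xz^{n_x}\theta=\{u\in\A_x\mid u\equiv\sigma^*u \bmod z^{n_x}\}.
\end{equation}
Multiplication by $\lambda$ is a Higgs field on the rank two bundle $\A_D$. Writing $q=q(z)\,dz^2$, its matrix in the frame $1,\ z^{-D_x}\lambda/dz$ is
\begin{equation}\label{equ:model}
z^{D_x}\begin{pmatrix}0&-z^{-2D_x}q(z)\\1&0\end{pmatrix}dz.
\end{equation}
So it has trace zero, determinant $q$ and vanishing divisor $D$.

Let $c=(c_{jk})$ be a cocycle on an open cover $(U_j)$ of $X$ with values in the sheaf of units $\A_D^*$. It can be read in two ways. Gluing the sheaves $\A_D|_{U_j}$ by $c$ gives a rank two bundle $E_c$, with Higgs field $\Phi_c$ given by multiplication by $\lambda$. Gluing the trivial line bundles on the sets $\tp^{-1}(U_j)$ by $c$ gives a line bundle $L_c$ on $\tS$.

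A family of cocycles $c_{jk}=a_{jk}+b_{jk}\lambda$ on a fixed cover, parametrised by a complex space $T$, is called \emph{holomorphic} if $a_{jk}$ and $b_{jk}$ are holomorphic on $(U_j\cap U_k)\times T$. Products, taken on a common refinement, and inverses of such families are again holomorphic.

\begin{prop}\label{prop:cocycle}
Let $\cP_D=\Nm^{-1}(K(-D))\subset\Pic(\tS)$.
\begin{itemize}
\item[i)] The map $c\mapsto(E_c,\Phi_c)$ is a bijection
\[ \{c\in H^1(X,\A_D^*)\mid L_c\in\cP_D\}\longrightarrow\cS_D. \]
\item[ii)] A map $T\to\cS_D$ is holomorphic if and only if, locally on $T$, it is represented by a holomorphic family of cocycles.
\end{itemize}
\end{prop}

\begin{proof}
i) Let $(E,\Phi)$ have rank two, with $\tr(\Phi)=0$, $\det(\Phi)=q$ and $\dv(\Phi)=D$. For the moment $\det(E)$ is arbitrary. For every local section $b$ of $K^{-1}(D)$ the endomorphism $b\Phi$ is holomorphic, and $\Phi^2=-q$ by Cayley--Hamilton. So $E$ becomes an $\A_D$-module if we let $a+b\lambda$ act as $a+b\Phi$. A bundle map is $\A_D$-linear exactly when it intertwines the Higgs fields.

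Let $b$ be a frame of $K^{-1}(D)$ near $x$. Then $(b\Phi)(x)$ is non-zero and trace-free, so it is not a scalar. Choose a local section $v$ of $E$ such that $v(x)\neq0$ is not an eigenvector. Then $v,\ b\Phi v$ is a frame near $x$, which says that $v$ freely generates $E$ over $\A_D$. Conversely, by \eqref{equ:model}, every locally free $\A_D$-module of rank one is such a pair $(E,\Phi)$. Hence $c\mapsto(E_c,\Phi_c)$ identifies $H^1(X,\A_D^*)$ with the set of isomorphism classes of these pairs.

Multiplication by $u=a+b\lambda$ on $\A_D$ has determinant $a^2+b^2q=u\,\sigma^*u$. Therefore
\[ \det(E_c)\cong\det(\A_D)\otimes\Nm(L_c)\cong K^{-1}(D)\otimes\Nm(L_c), \]
and this is trivial exactly when $L_c\in\cP_D$.

ii) A holomorphic family of cocycles glues a holomorphic family of Higgs bundles, so it gives a holomorphic map by (M). Conversely, by (M), a holomorphic map is induced near $t_0\in T$ by a family $(E,\Phi)$ on $X\times T$. The Taylor coefficients of $\Phi$ at $x$ of order less than $D_x$ vanish at every point of the reduced space $T$. So $b\Phi$ is holomorphic in both variables. Choose $v$ as in i) near $(x,t_0)$. Being a frame is an open condition and $X$ is compact. After shrinking $T$ we thus obtain generators $v_j$ on the sets $U_j\times T$ for a finite cover $(U_j)$. The cocycle is defined by $v_k=a_{jk}v_j+b_{jk}\Phi v_j$. Its coefficients are those of a holomorphic section in a holomorphic frame, so they are holomorphic.
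\end{proof}

\subsection{Comparison with the normalised spectral curve}
Choose disjoint coordinate discs around the finitely many points $x$ with $n_x>0$, and set
\[ W_x=\C\theta\oplus\C z\theta\oplus\dots\oplus\C z^{n_x-1}\theta,\qquad W=\bigoplus_xW_x. \]
The discs and the complement of their centres cover $X$, and $\A_D=\A$ on the overlaps. For $f=(f_x)\in W$, let $\delta(f)$ be the cocycle given by $\exp(\pi\ii f_x)$ on the punctured disc at $x$. This is a holomorphic family of cocycles over $W$.

Let $\Z^r\subset W$ be generated by the vectors $\theta\in W_x$ for which $x$ is not a branch point. This $r$ is the one in Theorem~\ref{theo:intro}, and
\[ \dim W=\sum_xn_x=2g-2-\tfrac12n_\odd-\deg(D)=r+s. \]
Since $\C/\Z\cong\C^*$, we have
\[ G_D:=W/\Z^r\cong(\C^*)^r\times\C^s. \]

\begin{prop}\label{prop:sequence}
There is an exact sequence of abelian groups
\[ 1\longrightarrow G_D\xrightarrow{\ \delta\ }H^1(X,\A_D^*)\xrightarrow{\ c\mapsto L_c\ }\Pic(\tS)\longrightarrow1. \]
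\end{prop}

\begin{proof}
The sheaf $\cQ=\A^*/\A_D^*$ is supported at the points with $n_x>0$, so $H^1(X,\cQ)$ vanishes. As $\tS$ is compact and connected, $H^0(X,\A_D^*)=H^0(X,\A^*)=\C^*$. Every line bundle on $\tS$ is trivial near each fibre of $\tp$, so $H^1(X,\A^*)=\Pic(\tS)$. The cohomology sequence therefore reads
\[ 1\longrightarrow\prod_x\cQ_x\longrightarrow H^1(X,\A_D^*)\longrightarrow\Pic(\tS)\longrightarrow1, \]
where the connecting map regards a germ as a transition function on a punctured disc. It remains to study the homomorphism
\[ W_x\to\cQ_x,\qquad f\mapsto\exp(\pi\ii f). \]
It is surjective: every unit of $\A_x$ has a logarithm, and by \eqref{equ:stalk} we have $\A_x=\A_{D,x}\oplus W_x$ and $\exp(\A_{D,x})\subset\A_{D,x}^*$. Since $\sigma^*f=-f$, equation \eqref{equ:stalk} also shows that $f$ lies in the kernel if and only if
\[ \exp(2\pi\ii f)\equiv1\bmod z^{n_x}. \]
This means that, at each point over $x$, the germ $f$ is congruent to an integer modulo $z^{n_x}$. At a branch point the integer is $0$, because $\theta$ vanishes there, and so $f=0$. At any other point the condition is $f\in\Z\theta$.
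\end{proof}

\section{The Strata as Complex Lie Groups}\label{sec:strata}

\begin{theo}\label{theo:main}
Suppose that $q$ is not a square. The sets $\cS_D$, indexed by the Higgs divisors, partition $\Hit^{-1}(q)$ into non-empty locally closed analytic subsets. Each $\cS_D$ is smooth of dimension $3g-3-\deg(D)$, and
\[ \cS_D\to\cP_D\cong\Prym(\tS),\qquad(E_c,\Phi_c)\mapsto L_c \]
is a holomorphic principal bundle with group $G_D\cong(\C^*)^r\times\C^s$.
\end{theo}

\begin{proof}
In a local universal family, the condition $\dv(\Phi)\geq D$ is the vanishing of finitely many Taylor coefficients. So it defines a closed analytic subset $Z_D\subset\Hit^{-1}(q)$, and $\cS_D=Z_D\setminus\bigcup_{D'>D}Z_{D'}$ is locally closed and analytic.

By Proposition~\ref{prop:cocycle}~i), $\cS_D$ is a fibre of the homomorphism
\[ H^1(X,\A_D^*)\to\Pic(\tS)\to\Pic(X). \]
Both arrows are surjective, so $\cS_D$ is a non-empty coset. Choose $c_0\in\cS_D$. The product $(c,c')\mapsto cc'c_0^{-1}$ makes $\cS_D$ a group with identity $c_0$ and inversion $c\mapsto c_0^2c^{-1}$. Both operations are holomorphic by Proposition~\ref{prop:cocycle}~ii). A reduced complex space has smooth points, and translations act transitively. Hence $\cS_D$ is smooth and is a complex Lie group.

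Proposition~\ref{prop:sequence} now gives an exact sequence
\[ 1\longrightarrow G_D\xrightarrow{\ f\mapsto\delta(f)c_0\ }\cS_D\xrightarrow{\ c\mapsto L_c\otimes L_{c_0}^{-1}\ }\Prym(\tS)\longrightarrow1. \]
Both maps are holomorphic, by Proposition~\ref{prop:cocycle}~ii) and (M). An exact sequence of second countable complex Lie groups is a holomorphic principal bundle: the surjection has constant rank, so it is a submersion, and its local sections trivialise it. Finally,
\[ \dim\cS_D=(r+s)+(g-1+\tfrac12n_\odd)=3g-3-\deg(D).\qedhere \]
\end{proof}

\begin{rema}\label{rema:compare}
We compare this with \cite[Theorem 6.2]{Ho22}.
\begin{itemize}
\item[i)] The projection is the same. The inclusion $\A_D\subset\A$ induces a surjection $\tp^*E_c\to L_c$ which intertwines $\Phi_c$ and $\lambda$. Its kernel is $L_c^{-1}$, and $\Phi_c$ acts there by $-\lambda$. So the eigenline bundle for $\lambda$, which Horn uses, is $\sigma^*L_c^{-1}\in\Nm^{-1}(K^{-1}(D))$.
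\item[ii)] An even zero with $2D_x=\ord_x(q)$ contributes no factor $\C^*$. The exponents in \cite{Ho22} have to be read with this correction, which already appears in \cite[Theorem 2.4]{HHL}.
\item[iii)] For $n_\odd=0$, Horn states the bundle structure for the quotient of $\cS_D$ by $E\mapsto E\otimes I$. Here $I=K^{-1}(\frac12\dv(q))$ is the line bundle of order two with $\tp^*I$ trivial. This form follows from ours. By Proposition~\ref{prop:sequence}, the class $\iota$ of $\A_D\otimes I$ lies in $G_D$, and $\iota^2=1$. So the quotient is a principal bundle with group $G_D/\langle\iota\rangle\cong(\C^*)^r\times\C^s$. If $2D\neq\dv(q)$, then $\A_D\otimes I=I\oplus IK^{-1}(D)$ has no non-zero section, so $\iota\neq1$ and the quotient map is two-to-one. If $2D=\dv(q)$, then $G_D$ is trivial and the whole stratum is fixed.
\item[iv)] The proof applies verbatim when $K$ is replaced by another line bundle $M$. In the formula for $r+s$ one replaces $2g-2$ by $\deg(M)$, and $\dim\cS_D=g-1+\deg(M)-\deg(D)$.
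\end{itemize}
\end{rema}

\section{Closures of Strata and Irreducible Components}\label{sec:closure}
The matrix $\phi_t$ below is a local form of the Abel map of a double cover, written in the manner of Jacobi and Mumford \cite{Mu84}.

\begin{prop}\label{prop:closure}
For every Higgs divisor $D$ we have $\overline{\cS_D}=\bigcup_{D'\geq D}\cS_{D'}$.
\end{prop}

\begin{proof}
The right side is the closed set $Z_D$. By induction it suffices to show that $\cS_{D+x}\subset\overline{\cS_D}$ whenever $D+x$ is a Higgs divisor. Let $(E,\Phi)\in\cS_{D+x}$. On a small disc $|z|<2\varepsilon$ around $x$ write
\[ q=-z^{2D_x+m}\omega^2,\qquad\Phi=z^{D_x}\phi\,\omega, \]
where $\omega$ is a nowhere vanishing holomorphic $1$-form and $m\geq2$. Then $\phi^2=z^m$, and $\phi/z$ is holomorphic and non-zero at $x$. As in Proposition~\ref{prop:cocycle}, for small $\varepsilon$ there is a frame $v,\ \phi v/z$ on the disc. In this frame $\phi$ is the member $\phi_0$ of the polynomial family
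\[ \phi_t=\begin{pmatrix}t^m&\dfrac{z^m-t^{2m}}{z-t^2}\\[2ex]z-t^2&-t^m\end{pmatrix},\qquad\det(\phi_t)=-z^m. \]
For $|t|^2<\varepsilon<|z|<2\varepsilon$ put, with the principal square root,
\[ h_t=(1-t^2/z)^{-1/2}\begin{pmatrix}1&t^m/z\\0&1-t^2/z\end{pmatrix}. \]
Then $h_0$ is the identity, $\det(h_t)=1$, and multiplying out gives $h_t\phi_0=\phi_th_t$. Use $h_t$ to glue $(E,\Phi)$ on $X\setminus\{|z|\leq\varepsilon\}$ to $(\cO^2,z^{D_x}\phi_t\,\omega)$ on the disc. We obtain a holomorphic family in $\Hit^{-1}(q)$ which equals $(E,\Phi)$ at $t=0$. For $t\neq0$ the matrix $\phi_t$ vanishes nowhere, so these members lie in $\cS_D$.
\end{proof}

\begin{coro}\label{coro:components}
If $q$ is not a square, then $\Hit^{-1}(q)$ is irreducible for $n_\odd>0$ and has two irreducible components for $n_\odd=0$.
\end{coro}

\begin{proof}
The stratum $\cS_0$ is smooth and dense, and its complement is a closed analytic subset. So the irreducible components of the fibre are the closures of the connected components of $\cS_0$. As $G_0$ is connected, these correspond to the components of $\Prym(\tS)$, which are counted in (N).
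\end{proof}

\begin{rema}
For $n_\odd=0$, four components are stated in \cite[Corollary 1.3]{Ho22}. That count treats the double cover of Remark~\ref{rema:compare}~iii) as disconnected over each component of its base. It is connected there, because its deck transformation $\iota$ lies in the connected group $G_0$. The number two agrees with the group of components computed by Hausel and Pauly \cite[Theorem 1.1]{HP12}.
\end{rema}

\end{document}
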